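\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Polaron path measures]{A short proof of the functional central limit theorem for Polaron path measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
Betz and Polzer proved that Brownian motion weighted by a positive, translation invariant pair potential has an infinite volume limit if its partition function obeys a growth condition. For quasiconcave potentials they also proved a functional central limit theorem. We prove both theorems under the same hypotheses, using neither renewal theory nor the Gaussian correlation inequality. The main step is a covariance estimate, which shows that the path measure hardly changes when the interaction is cut at a time chosen uniformly from a long window.}

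\vspace{1mm}
\noindent{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60F17, 60K35, 81S40}
\end{quote}

\section{Introduction}

An electron in a polar crystal deforms the lattice around it, and the resulting compound object, the polaron, is heavier than the electron alone. Feynman \cite{Fe55} integrated out the lattice and arrived at a Brownian motion that attracts itself. His model and its relatives are described by the \emph{Polaron path measures}
\begin{equation}\label{eq:measure}
\PP_{\alpha,T}(\dd\mathbf x)=\frac1{Z_{\alpha,2T}}\exp\Big(\frac\alpha2\int_{-T}^T\int_{-T}^T w(|t-s|,\mathbf x_t-\mathbf x_s)\,\dd s\,\dd t\Big)\W(\dd\mathbf x).
\end{equation}
Here $\W$ is the law of the increments of $d$-dimensional Brownian motion, $\alpha>0$ is the coupling constant and $Z_{\alpha,2T}$ is the partition function. The Fröhlich polaron is the case $d=3$, $w(t,x)=e^{-t}/|x|$. By the work of Spohn \cite{Sp87} and of Dybalski and Spohn \cite{DS20}, the effective mass is the inverse of the diffusion constant of the path. One therefore wants to send $T$ to infinity and to prove a central limit theorem for the limit.

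For various classes of potentials that are bounded or have finite range in time, this was done by Betz and Spohn \cite{BS05} with the Kipnis--Varadhan method, by Gubinelli \cite{Gu06} with Dobrushin's theory, and by Mukherjee \cite{Mu22} with a Perron--Frobenius argument. The Fröhlich polaron was first treated by Mukherjee and Varadhan \cite{MV20,MV22}. They expanded the exponential in \eqref{eq:measure}, read the terms as configurations of intervals, and applied renewal theory to the clusters of overlapping intervals.

Betz and Polzer \cite{BP22} extended this method to general positive potentials. They showed that the infinite volume limit exists as soon as
\begin{equation}\label{GC}
\limsup_{T\to\infty}Z_{\alpha,2T}/Z_{\alpha,T}^2<\infty,\tag{GC}
\end{equation}
and that it satisfies a functional central limit theorem if $w$ is also quasiconcave in space. The renewal structure has since been used to study the energy-momentum relation \cite{Po23} and the existence of ground states \cite{HP25}. We know of no other proof of the theorems of \cite{BP22} in their full generality.

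Here we give a proof that works directly on path space. Cutting the interaction at time $t$ turns \eqref{eq:measure} into a product measure, which has a density $\rho_t$ with respect to \eqref{eq:measure}. Since $w\ge0$, the expectation of $\rho_s\rho_t$ is at most a cross ratio of four partition functions. This one inequality gives the asymptotics of the partition function, the infinite volume limit and its mixing property. The scaling limit is then identified by Lévy's theorem on continuous processes with independent increments.

Section \ref{sec:results} states the theorems and compares the two proofs. Section \ref{sec:outline} contains the basic inequality and sharper forms of the theorems, which are proved in Sections \ref{sec:cut} and \ref{sec:clt}. Section \ref{sec:relations} is a complement, in which we recover the renewal formulae of \cite{BP22} from our results.

\section{Results}\label{sec:results}

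On $C(\R,\R^d)$ let $X_{s,t}(\mathbf x)=\mathbf x_t-\mathbf x_s$, $X_t=X_{0,t}$ and $X^n_t=X_{nt}/\sqrt n$. Let $\A$ be the $\sigma$-algebra generated by all $X_{s,t}$, and $\A_a^b$ the one generated by those with $s,t\in[a,b]$. All path measures are defined on $\A$. We fix $\alpha$, write $Z_T=Z_{\alpha,T}$, and use the hypotheses of \cite{BP22}:
\begin{itemize}
\item[(A1)] $w:[0,\infty)\times\R^d\to[0,\infty]$ is measurable, and $w(t,\cdot)$ is even for $t>0$.
\item[(A2)] $Z_T$ is finite for every $T\ge0$.
\item[(A3)] Condition \eqref{GC} holds.
\end{itemize}
A function is \emph{quasiconcave} if its superlevel sets are convex.

\begin{thrm}[Infinite volume limit, \cite{BP22}]\label{thm:limit}
Under (A1)--(A3) there is a probability measure $\PP_\infty$ on $\A$ such that, for all $s<t$,
\[
\lim_{T\to\infty}\ \sup_{A\in\A_s^t}|\PP_{\alpha,T}(A)-\PP_\infty(A)|=0.
\]
\end{thrm}

\begin{thrm}[Functional central limit theorem, \cite{BP22}]\label{thm:clt}
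Suppose in addition that $w(t,\cdot)$ is quasiconcave for every $t>0$. Then under $\PP_\infty$ the processes $X^n$ converge in law, in the topology of locally uniform convergence, to a centred two-sided Brownian motion. Its covariance matrix $\Sigma$ is positive definite and satisfies $\Sigma\le I_d$.
\end{thrm}

\begin{remark}
For the Fröhlich polaron, $Z_T=\langle\Omega,e^{-TH(0)}\Omega\rangle$, where $\Omega$ is the Fock vacuum and $H(0)$ is the Hamiltonian at total momentum zero. For every $\alpha$, this operator has a ground state that is not orthogonal to $\Omega$, see \cite{DS20}. As observed in \cite{BP22}, the spectral theorem then gives (A2) and (A3), so both theorems apply at every coupling. In this case it also gives Proposition \ref{prop:p} below directly.
\end{remark}

The proof in \cite{BP22} writes \eqref{eq:measure} as a mixture over the configurations of an $M/G/\infty$ queue. It deduces from \eqref{GC} and a renewal equation that the busy cycles can be tilted to a law of finite mean, constructs the stationary tilted process, and removes the boundary conditions with the renewal theorem. The central limit theorem then rests on the convergence of forward recurrence times, the Anscombe--Rényi theorem and Royen's Gaussian correlation inequality \cite{Ro14}.

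Our proofs of Theorems \ref{thm:limit} and \ref{thm:clt} use none of these steps. For Theorem \ref{thm:limit} we need the Cauchy--Schwarz inequality and Kolmogorov's extension theorem. For Theorem \ref{thm:clt} we also quote three textbook facts.
\begin{itemize}
\item[(F1)] Marginals of log-concave functions are log-concave \cite{Pr73}.
\item[(F2)] A family of continuous processes $Y$ with $Y_0=0$ and $\E|Y_t-Y_s|^4\le K|t-s|^2$, for a common constant $K$, is tight \cite[Corollary 16.9]{Ka02}.
\item[(F3)] A continuous process that vanishes at $0$ and has stationary independent increments is a Brownian motion with some drift and covariance matrix \cite[Theorem 13.4]{Ka02}.
\end{itemize}

\section{Outline of the proof}\label{sec:outline}

From now on (A1)--(A3) are in force. For $a\le b$ put
\[
U_{a,b}=\alpha\iint_{a<s<t<b}w(t-s,X_{s,t})\,\dd s\,\dd t,\qquad
\PP_{a,b}=\frac{e^{U_{a,b}}}{Z_{b-a}}\,\W .
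\]
Then $\PP_{\alpha,T}=\PP_{-T,T}$. The variable $U_{a,b}$ is $\A_a^b$-measurable, and it is almost surely finite by (A2). For $a\le s\le t\le b$ we have
\begin{equation}\label{eq:super}
U_{a,t}+U_{s,b}\le U_{a,b}+U_{s,t}.
\end{equation}
Indeed, the two domains of integration on the left lie in that of $U_{a,b}$, and their intersection is that of $U_{s,t}$.

Given $[a,b]$, define the \emph{cut density} at $t\in[a,b]$ by
\[
\rho_t=\frac{Z_{b-a}}{Z_{t-a}Z_{b-t}}\,e^{U_{a,t}+U_{t,b}-U_{a,b}}.
\]
Since $\A_a^t$ and $\A_t^b$ are independent under $\W$,
\begin{equation}\label{eq:factor}
\E_{a,b}[\rho_t\mathbf 1_{A\cap B}]=\PP_{a,t}(A)\,\PP_{t,b}(B)\qquad\text{for }A\in\A_a^t,\ B\in\A_t^b.
\end{equation}
In particular $\E_{a,b}[\rho_t]=1$. The following bound is the basis of the paper.

\begin{lemma}\label{lem:cross}
For $a\le s\le t\le b$,
\[
\E_{a,b}[\rho_s\rho_t]\le\frac{Z_{b-a}\,Z_{t-s}}{Z_{t-a}\,Z_{b-s}}.
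\]
\end{lemma}

\begin{proof}
The left hand side equals
\[
\frac{Z_{b-a}}{Z_{s-a}Z_{b-s}Z_{t-a}Z_{b-t}}\;
\E_\W\big[e^{U_{a,s}}\,e^{U_{a,t}+U_{s,b}-U_{a,b}}\,e^{U_{t,b}}\big].
\]
By \eqref{eq:super} the middle exponential is at most $e^{U_{s,t}}$. By independence, the expectation is therefore at most $Z_{s-a}Z_{t-s}Z_{b-t}$.
\end{proof}

In Section \ref{sec:cut} we use this lemma twice. First, the mere fact that variances are nonnegative forces $Z_T\sim p_\infty e^{\psi T}$ for some $\psi\ge0$ and $p_\infty>0$. The cross ratio is then close to $1$ whenever $t-s$ is large. So, by the lemma again, an average of many cut densities is close to $1$ in $L^2$. Together with \eqref{eq:factor} this yields the following form of Theorem \ref{thm:limit}.

\begin{thrm}[Infinite volume limit and mixing]\label{thm:limit2}
There are numbers $\varepsilon_L\to0$ and a probability measure $\PP_\infty$ with stationary increments such that, for all $L\in\N$, $s<t$ and $A\in\A_s^t$,
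\begin{align}
|\PP_{a,b}(A)-\PP_\infty(A)|&\le4\varepsilon_L&&\text{if }a\le s-L,\ b\ge t+L,\label{eq:conv}\\
|\PP_\infty(A\cap B)-\PP_\infty(A)\PP_\infty(B)|&\le9\varepsilon_L&&\text{if }B\in\A_{s'}^{t'},\ s'\ge t+3L.\label{eq:mix}
\end{align}
\end{thrm}

After this, the central limit theorem only requires a moment bound and the limit of the variance. For these two points we borrow the expansion of \cite{MV20,BP22}, in finite volume only. A \emph{configuration} is a family $\xi$ of $n\ge0$ intervals $[s_i,t_i]$ with $s_1<\dots<s_n$. Let $\dd\xi$ be the sum over $n$ of the Lebesgue measures $\prod_i\dd s_i\,\dd t_i$, with mass one for $n=0$. With the convention $0\cdot\infty=0$, the exponential series reads
\begin{equation}\label{eq:series}
e^{U_{a,b}}=\int_{\xi\text{ in }[a,b]}w_\xi\,\dd\xi,\qquad
w_\xi=\prod_{i=1}^n\alpha\,w(t_i-s_i,X_{s_i,t_i}).
\end{equation}
A \emph{cluster} is a nonempty configuration whose union is an interval, called its span. Every cluster is the translate by $t=s_1$ of a cluster $\gamma$ with span $[0,\ell]$, where $\ell=\ell(\gamma)$. In these coordinates $\dd\xi=\dd t\,\dd\gamma$, with $\dd\gamma$ the Lebesgue measure in the remaining endpoints. On pairs $(\gamma,\mathbf x)$ define the measure
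\[
Q(\dd\gamma\,\dd\mathbf x)=e^{-\psi\ell}\,w_\gamma(\mathbf x)\,\dd\gamma\,\W(\dd\mathbf x).
\]

\begin{thrm}[Central limit theorem with explicit covariance]\label{thm:clt2}
Theorem \ref{thm:clt} holds with
\begin{equation}\label{eq:Sigma}
\Sigma=p_\infty\Big(I_d+\int X_\ell X_\ell^{\mathsf T}\,\dd Q\Big),
\end{equation}
and $p_\infty I_d\le\Sigma\le I_d$.
\end{thrm}

Some of our auxiliary arguments have earlier sources, although we prove all of them. Lemma \ref{lem:bounds} is essentially contained in \cite[Section 4]{BP22}. Lemma \ref{lem:kernel} is a one-sided variant of Rényi's criterion for mixing sequences \cite{Re58}, and working along a sequence that attains a limit superior is the device of Erdős, Feller and Pollard \cite{EFP49}. Time averages of quotients of partition functions, including a second order expression of variance type, are used by Hinrichs and Polzer \cite{HP25} to study spectral measures. The comparison with Brownian motion in Lemma \ref{lem:moments} follows \cite{BP22}, but we need only the elementary case of the Gaussian correlation inequality due to Khatri and Šidák \cite{Kh67,Si67}. Identifying a scaling limit through asymptotically independent increments is classical, see \cite[Section 19]{Bi68}.

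\section{Cutting the interaction on $[a,b]$}\label{sec:cut}

\begin{lemma}\label{lem:bounds}
The limit $\psi=\lim_{T\to\infty}T^{-1}\log Z_T$ exists and is finite. There is a constant $C$ such that $p(T):=Z_Te^{-\psi T}$ lies in $[1/C,1]$ for all $T\ge0$.
\end{lemma}

\begin{proof}
The function $Z$ is finite and nondecreasing, with $Z_0=1$. Inequality \eqref{eq:super} with $s=t$ gives $Z_SZ_T\le Z_{S+T}$. Hence $\log Z_S\ge\lfloor S/T\rfloor\log Z_T$, so $\psi$ exists and equals $\sup_{T>0}T^{-1}\log Z_T$. By \eqref{GC} and local boundedness of $Z$, there is a $C$ with $Z_{2T}\le CZ_T^2$ for all $T\ge0$. Iterating, we get $CZ_{2^kT}\le(CZ_T)^{2^k}$, and $k\to\infty$ gives $e^{\psi T}\le CZ_T$.
\end{proof}

The exponential factors cancel in the cross ratio, so Lemma \ref{lem:cross} becomes
\begin{equation}\label{eq:cov}
\Cov_{a,b}(\rho_s,\rho_t)\le\frac{p(b-a)\,p(t-s)}{p(t-a)\,p(b-s)}-1\qquad(a\le s\le t\le b).
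\end{equation}
Call a symmetric function $\kappa$ on $[0,\infty)^2$ \emph{copositive} if $\sum_{i,j}\lambda_i\lambda_j\kappa(r_i,r_j)\ge0$ for all finite families of points $r_i$ and weights $\lambda_i\ge0$.

\begin{lemma}\label{lem:kernel}
Let $\kappa$ be bounded and copositive, and let $(t_n)$ be a sequence with $\limsup_n\kappa(s,t_n)\le0$ for every $s$. Then $\kappa(s,t_n)\to0$ for every $s$.
\end{lemma}

\begin{proof}
Suppose that $\kappa(s,t_n)\le-\delta<0$ for infinitely many $n$, and let $K=\sup|\kappa|$. Given $k$, the hypothesis lets us choose $r_1,\dots,r_k$ successively among these $t_n$ so that $\kappa(r_i,r_j)\le1/k$ for $i<j$. Give weight $\delta/K$ to $s$ and weight $1/k$ to each $r_i$. Copositivity yields
\[
0\le\frac{\delta^2}K-\frac{2\delta^2}K+\frac{K+1}k,
\]
which is false for large $k$.
\end{proof}

\begin{prop}\label{prop:p}
The limit $p_\infty=\lim_{T\to\infty}p(T)$ exists and is positive.
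\end{prop}

\begin{proof}
In \eqref{eq:cov} take $a=0$, and let $b\to\infty$ along a sequence on which $p$ tends to its limit inferior. Along this sequence $\limsup p(b)/p(b-s)\le1$ for each $s$. Since $\sum_i\lambda_i\rho_{r_i}$ has nonnegative variance, it follows that the bounded function
\[
\kappa_1(s,t)=\frac{p(|t-s|)}{p(\max(s,t))}-1
\]
is copositive.

Let $\bar p=\limsup_{T\to\infty}p(T)\ge1/C$, and choose $t_n\to\infty$ with $p(t_n)\to\bar p$. Then $\limsup_n\kappa_1(s,t_n)\le0$ for each $s$, so Lemma \ref{lem:kernel} gives $p(t_n-s)\to\bar p$ for each $s\ge0$. Therefore
\[
\kappa_2(s,t):=\lim_{n\to\infty}\kappa_1(t_n-s,t_n-t)=\frac{p(|t-s|)}{\bar p}-1
\]
is copositive too. For $\kappa_2$, \emph{every} sequence $T_n\to\infty$ satisfies the hypothesis of Lemma \ref{lem:kernel}. Hence $\kappa_2(0,T_n)\to0$, that is, $p(T_n)\to\bar p$.
\end{proof}

\begin{prop}\label{prop:cut}
There are numbers $\varepsilon_L\to0$ such that for all $L\in\N$, $[r,r+L]\subseteq[a,b]$, $A\in\A_a^r$ and $B\in\A_{r+L}^b$,
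\begin{equation}\label{eq:cut}
\Big|\PP_{a,b}(A\cap B)-\frac1L\sum_{k=1}^L\PP_{a,r+k}(A)\,\PP_{r+k,b}(B)\Big|\le\varepsilon_L.
\end{equation}
\end{prop}

\begin{proof}
Let $\delta(h)=\sup_{x,y\ge h}p(x)^2/p(y)^2-1$. This function is nonnegative and bounded, and it tends to $0$ as $h\to\infty$ by Proposition \ref{prop:p}. All four arguments of $p$ in \eqref{eq:cov} are at least $t-s$, so $\Cov_{a,b}(\rho_s,\rho_t)\le\delta(t-s)$. Thus $\bar\rho=L^{-1}\sum_{k=1}^L\rho_{r+k}$ has mean $1$ and variance at most
\[
\varepsilon_L^2:=\frac2L\sum_{k=0}^{L-1}\delta(k),
\]
which tends to $0$. By \eqref{eq:factor}, the left hand side of \eqref{eq:cut} equals $|\E_{a,b}[(1-\bar\rho)\mathbf 1_{A\cap B}]|$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:limit2} and \ref{thm:limit}]
Let $A\in\A_s^t$, let $a,a'\le s-L$ and let $b,b'\ge t+L$. Apply \eqref{eq:cut} with $r=t$ and with the sure event on the right. The average does not depend on $b$, so $|\PP_{a,b}(A)-\PP_{a,b'}(A)|\le2\varepsilon_L$. In the same way, with $r=s-L$ and the sure event on the left, $|\PP_{a,b'}(A)-\PP_{a',b'}(A)|\le2\varepsilon_L$.

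So the restrictions of $\PP_{a,b}$ to $\A_s^t$ are Cauchy in total variation as $a\to-\infty$ and $b\to\infty$, and their limits are consistent. Kolmogorov's extension theorem, applied to the blocks $(X_{k,k+h})_{0\le h\le1}$, $k\in\mathbb Z$, gives a measure $\PP_\infty$ satisfying \eqref{eq:conv}. Its increments are stationary, because a time shift only translates $a$ and $b$.

For \eqref{eq:mix}, apply \eqref{eq:cut} with $r=t+L$, $a\le s-L$ and $b\ge t'+L$. Each point $r+k$ has distance at least $L$ from $[s,t]$ and from $[s',t']$. By \eqref{eq:conv}, each product in \eqref{eq:cut} is therefore within $8\varepsilon_L$ of $\PP_\infty(A)\PP_\infty(B)$. Let $a\to-\infty$ and $b\to\infty$.
\end{proof}

\section{Proof of the functional central limit theorem}\label{sec:clt}

In this section $w(t,\cdot)$ is quasiconcave for all $t>0$. We let $u\in\R^d$ be an arbitrary unit vector and write $Y_{s,t}=\langle u,X_{s,t}\rangle$.

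\begin{lemma}\label{lem:moments}
Under each $\PP_{a,b}$ and under $\PP_\infty$, for all $s<t$,
\[
\E[Y_{s,t}^2]\le t-s\qquad\text{and}\qquad\E|X_{s,t}|^4\le3d^2(t-s)^2.
\]
\end{lemma}

\begin{proof}
Write $Y=Y_{s,t}$. It suffices to show that $\PP_{a,b}(|Y|>r)\le\W(|Y|>r)$ for all $r\ge0$. Indeed, this bound passes to $\PP_\infty$ by \eqref{eq:conv}, and $|x|^4\le d\sum_ix_i^4$.

Fix a configuration $\xi$ of $n\ge1$ intervals and put $V=(X_{s_i,t_i})_{i\le n}$. Then
\[
w_\xi=\int_{(0,\infty)^n}\mathbf 1_{\{V\in K_z\}}\,\dd z,\qquad
K_z=\prod_{i=1}^n\{x:\alpha w(t_i-s_i,x)\ge z_i\},
\]
and each $K_z$ is convex and symmetric. Under $\W$ we can write $V=Yc+V'$, where $c$ is a constant vector and $V'$ is a centred Gaussian vector independent of $Y$. The function $h(y)=\W(yc+V'\in K_z)$ is even. It is log-concave by (F1), since $V'$ has the law of a linear image of a standard Gaussian vector. So $h$ is nonincreasing in $|y|$. A nonincreasing and a nondecreasing function of $|Y|$ have nonpositive covariance, whence
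\[
\W(V\in K_z,\,|Y|>r)=\E_\W\big[h(Y)\mathbf 1_{\{|Y|>r\}}\big]\le\W(V\in K_z)\,\W(|Y|>r).
\]
Integration over $z$ gives $\E_\W[w_\xi\mathbf 1_{\{|Y|>r\}}]\le\E_\W[w_\xi]\,\W(|Y|>r)$, which also holds for $n=0$. Integrate over $\xi$, use \eqref{eq:series} and divide by $Z_{b-a}$.
\end{proof}

\begin{lemma}\label{lem:variance}
The integral in \eqref{eq:Sigma} converges, $p_\infty I_d\le\Sigma\le I_d$, and $T^{-1}\E_{0,T}[X_TX_T^{\mathsf T}]\to\Sigma$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $\xi$ be a configuration in $[0,T]$. The spans $[\sigma_j,\tau_j]$ of its maximal clusters and the remaining gaps tile $[0,T]$. Let $G(\xi)$ be the total length of the gaps. Reversing the sign of the increments on one tile preserves $\W$ and, by (A1), also $w_\xi$. Averaging over all such reversals replaces $Y_{0,T}^2$ by the sum of the squared increments over the tiles. The increments over the gaps are independent of $w_\xi$, so
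\[
\E_\W[w_\xi Y_{0,T}^2]=G(\xi)\,\E_\W[w_\xi]+\sum_j\E_\W[w_\xi Y_{\sigma_j,\tau_j}^2].
\]

We integrate this over $\xi$. A configuration that does not cover the point $t$ consists of an arbitrary configuration in $[0,t)$ and one in $(t,T]$. A configuration with a distinguished maximal cluster of span $[t,t+\ell]$ consists of that cluster and arbitrary configurations in $[0,t)$ and $(t+\ell,T]$. In both cases $\dd\xi$ and the expectation factorize. By \eqref{eq:series} and Tonelli's theorem,
\[
Z_T\,\E_{0,T}[Y_{0,T}^2]=\int_0^TZ_tZ_{T-t}\,\dd t+\int\dd\gamma\;\E_\W[w_\gamma Y_{0,\ell}^2]\int_0^{(T-\ell)^+}Z_tZ_{T-\ell-t}\,\dd t.
\]
After division by $TZ_T$ this reads
\begin{equation}\label{eq:variance}
\frac1T\,\E_{0,T}[Y_{0,T}^2]=m_T(0)+\int m_T(\ell)\,Y_{0,\ell}^2\,\dd Q,
\end{equation}
where
\[
m_T(\ell)=\frac1T\int_0^{(T-\ell)^+}\frac{p(t)\,p(T-\ell-t)}{p(T)}\,\dd t.
\]
We have $0\le m_T\le C$ by Lemma \ref{lem:bounds}, and $m_T(\ell)\to p_\infty$ for each $\ell$ by Proposition \ref{prop:p}. The left hand side of \eqref{eq:variance} is at most $1$ by Lemma \ref{lem:moments}. Fatou's lemma therefore gives
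\[
p_\infty\Big(1+\int Y_{0,\ell}^2\,\dd Q\Big)\le1.
\]
By dominated convergence, \eqref{eq:variance} now tends to $\langle u,\Sigma u\rangle\in[p_\infty,1]$. As $u$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:clt2} and \ref{thm:clt}]
By Lemma \ref{lem:moments} and (F2), the laws of $X^n$ under $\PP_\infty$ are tight. Let $\widetilde X$ be a limit in law along a subsequence. It is continuous, vanishes at $0$ and has stationary increments.

Let $s_1<t_1<s_2<\dots<s_k<t_k$. The distances between the intervals $[ns_i,nt_i]$ tend to infinity, so $k-1$ applications of \eqref{eq:mix} show that the increments $\widetilde X_{t_i}-\widetilde X_{s_i}$ are independent. By continuity of the paths, this remains true if $t_i=s_{i+1}$ for some $i$. By (F3), $\widetilde X$ is a Brownian motion. It remains to find the mean and covariance of $\widetilde X_1$.

Put $L=\lfloor\sqrt n\rfloor$. By Lemma \ref{lem:moments}, $X_1^n-X_{L,n-L}/\sqrt n$ tends to $0$ in mean square, both under $\PP_\infty$ and under $\PP_{0,n}$. By \eqref{eq:conv}, the laws of $X_{L,n-L}$ under these two measures differ by at most $4\varepsilon_L$ on every Borel set. Hence, along the subsequence, $X_1^n$ converges in law to $\widetilde X_1$ under $\PP_{0,n}$ as well. Under $\PP_{0,n}$ the vector $X_1^n$ is symmetric by (A1), its fourth moments are bounded by Lemma \ref{lem:moments}, and its covariance tends to $\Sigma$ by Lemma \ref{lem:variance}. So $\widetilde X_1$ has mean $0$ and covariance $\Sigma$. All subsequential limits thus have the same law, which proves the theorems.
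\end{proof}

\section{Relations between $Q$ and the renewal representation}\label{sec:relations}

The proofs are now complete. In \cite[Section 3]{BP22} the two theorems come with explicit descriptions of $\PP_\infty$ and $\Sigma$, and we show here how these follow. As in that paper, let $w$ be strictly positive. Then $Z_1>1$, and so $\psi>0$.

\begin{prop}
The measure $Q/\psi$ is a probability measure, and
\begin{equation}\label{eq:mean}
p_\infty\Big(1+\int\ell\,\dd Q\Big)=1.
\end{equation}
Consider the stationary process that alternates, independently, between Brownian stretches of $\operatorname{Exp}(\psi)$ duration and pieces $(X_t)_{0\le t\le\ell}$ drawn from $Q/\psi$. Its increments have law $\PP_\infty$. In the quasiconcave case,
\begin{equation}\label{eq:ratio}
\Sigma=\frac{\psi^{-1}I_d+\int X_\ell X_\ell^{\mathsf T}\,\dd Q/\psi}{\psi^{-1}+\int\ell\,\dd Q/\psi},
\end{equation}
which is the covariance of one cycle divided by its mean duration.
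\end{prop}

\begin{proof}
Splitting off the first maximal cluster in \eqref{eq:series} gives
\[
p(T)=e^{-\psi T}+\int\Big(\int_0^{(T-\ell)^+}e^{-\psi t}\,p(T-\ell-t)\,\dd t\Big)\dd Q.
\]
The inner integral is at most $1/\psi$ and tends to $p_\infty/\psi$. By Fatou's lemma and then dominated convergence, $Q$ has mass $\psi$. Next, integrate the identity $T=G(\xi)+\sum_j(\tau_j-\sigma_j)$ against $\E_\W[w_\xi]\,\dd\xi$, as in the proof of \eqref{eq:variance}. This gives $1=m_T(0)+\int m_T(\ell)\,\ell\,\dd Q$, and the same passage to the limit gives \eqref{eq:mean}. Together with \eqref{eq:Sigma}, this proves \eqref{eq:ratio}.

The cycles have finite mean duration, so the stationary process exists \cite[Chapter VI]{As03}. Call a time \emph{dormant} if it lies in a Brownian stretch. Since the exponential law has no memory, the process starts afresh at a fixed time $a$ given that $a$ is dormant. Started in this way, and restricted to the event that $b>a$ is dormant, the clusters and increments in $[a,b]$ have density
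\[
\prod_{j=1}^k\big(\psi e^{-\psi d_j}\cdot\psi^{-1}e^{-\psi\ell_j}\big)\cdot e^{-\psi d_{k+1}}\cdot w_\xi=e^{-\psi(b-a)}\,w_\xi
\]
with respect to $\dd\xi\otimes\W$. Here $\ell_j$ and $d_j$ are the lengths of the $k$ spans and the $k+1$ gaps of $\xi$.

Let $\sigma$ and $\tau$ be the first and the last dormant integer in $[-N,N]$. By the above and \eqref{eq:series}, given $\sigma=a$ and $\tau=b$ with $a<b$, the increments on $[a,b]$ have law $\PP_{a,b}$. Almost surely there are infinitely many Brownian stretches longer than $1$ in both directions, so $\sigma\to-\infty$ and $\tau\to\infty$ as $N\to\infty$. Now \eqref{eq:conv} identifies the law of the increments as $\PP_\infty$.
\end{proof}

To match the notation of \cite{BP22}, write $w(t,x)=g(t)v(t,x)$ with a probability density $g$, and $F(\gamma)=\E_\W[\prod_iv(t_i-s_i,X_{s_i,t_i})]$. The law $\Xi_\alpha$ of a busy period of their queue has density $\alpha^{n-1}e^{-\alpha\ell}\prod_ig(t_i-s_i)$ with respect to $\dd\gamma$. Their tilted cluster law is therefore
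\[
\widehat\Xi_\alpha(\dd\gamma)=\frac\alpha\psi\,e^{-(\psi-\alpha)\ell}F(\gamma)\,\Xi_\alpha(\dd\gamma)=\frac1\psi\,e^{-\psi\ell}\,\E_\W[w_\gamma]\,\dd\gamma,
\]
which is the first marginal of $Q/\psi$. So the proposition gives exactly their formulae for the infinite volume measure and the covariance matrix.

\end{document}
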